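\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bY}{\mathbf{Y}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\sd}{sd}

\title{Sensitivity of any estimator to omitted variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a sensitivity analysis for unobserved confounding that applies to every test, confidence set and estimator of a causal effect, and we prove that it cannot be improved at this level of generality. Confounding is described by two partial $R^2$ values, one for the treatment and one for the best-explained transformation of the outcome. Let $\delta^2$ bound their product. If $p$ is a valid $p$-value from $n$ units in the absence of confounding, then
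\[
p+\sqrt{p(1-p)\{(1+\delta^2)^n-1\}}
\]
is a valid $p$-value in its presence. This holds in finite samples, with no model for the confounder, and the confounding mechanism may depend on earlier units. Exact randomization tests attain the formula, at every $n$ for a continuous treatment and in the limit for a binary one. For independent units whose treatment probabilities are only slightly affected by the confounder, the exact asymptotic adjustment is smaller: add $\sqrt n\,\delta$ to the normal critical value. This rule, known for least squares, thus holds for matching, augmented and nonlinear estimators alike. The parameters refer to the unweighted population, so one benchmark serves every choice of weights.
\end{abstract}

\section{Introduction}\label{sec:intro}

An observational study of the effect of a treatment $D$ on an outcome $Y$ usually adjusts for covariates $X$ in several steps. The analyst may fit a propensity score, match or weight on it, check balance, and then fit a linear, logistic or survival model. The resulting interval is justified by assuming that no confounder $Z$ was left out. Readers want to know how strong such a $Z$ would have to be for the conclusion to fail.

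The available answers are mostly built one estimator at a time. \citet{ch2020}, henceforth C\&H, express the bias of ordinary least squares through two partial $R^2$ values. \citet{cher2022} do so for linear functionals of a regression function, and \citet{rosenbaum2002} gives bounds for tests in matched sets. \citet{wh2025} cover weighted least squares with arbitrary non-negative weights, and they identify what remains open. Their parameters are defined in the weighted sample, so benchmarking them involves an unknown ``translator'' term. Their adjusted inference is imperfect for matching. They also ask for extensions to general augmented estimators and other methods.

We propose to leave the estimator unexamined. Every confounded study has an unconfounded \emph{twin}, with the same covariates, propensity score and causal effects. The analyst's procedure was designed to work in the twin. We bound how differently any procedure can behave in the two studies. The adjustment then needs only the reported $p$-value and the sample size.

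Our main result is the exact worst case. Theorem~\ref{thm:main} shows that a level-$\alpha$ procedure has error probability at most $\alpha+\sqrt{\Delta\alpha(1-\alpha)}$, where $\Delta=(1+\delta^2)^n-1$. Its proof combines standard inequalities, and one might expect it to be loose. Theorem~\ref{thm:sharp} shows that it is attained. The proof constructs a confounder of constant strength under which the likelihood ratio of the whole sample takes only two values. Theorem~\ref{thm:diffuse} gives the exact asymptotic answer for diffuse confounding of independent units. It also shows that our outcome parameter cannot be replaced by a smaller one. Proposition~\ref{prop:weights} bounds the bias for all outcome-free weights at once, with no translator.

Section~\ref{sec:background} defines the twin and the parameters. Section~\ref{sec:tools} states the results, and Section~\ref{sec:app} applies them to published estimates. Section~\ref{sec:discussion} discusses related work and limitations. All proofs are in Appendix~\ref{app:proofs}.

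\section{Background}\label{sec:background}

Unit $i\in\{1,\dots,n\}$ has treatment $D_i$, potential outcomes $S_i=(Y_i(d))_d$, observed outcome $Y_i=Y_i(D_i)$, and an unobserved confounder $Z_i$ of any dimension. Let $\bX$, $\bD$ and $\bY$ collect the covariates, treatments and outcomes of the whole sample. A random seed may be included in $\bX$, as may cluster-level shocks that do not affect treatment. Covariates, confounders, treatments and outcomes take values in standard Borel spaces, and $Y_i(d)$ is jointly measurable in $d$ and the sample point. Write $P$ for the true law and
\[
H_i=(\bX,D_1,Y_1,\dots,D_{i-1},Y_{i-1})
\]
for the history before unit $i$.

\begin{assumption}[Latent Ignorability]\label{asm:latent}
Given $\bX$, the $S_i$ are independent. For every $i$,
\[
S_i\indep H_i\mid\bX,\qquad D_i\indep H_i\mid\bX,\qquad D_i\indep S_i\mid Z_i,H_i .
\]
\end{assumption}

The leading case is that of \emph{iid units}, meaning iid tuples $(X_i,Z_i,D_i,S_i)$. There the assumption says only that $X$ and $Z$ together suffice for adjustment, which is always true for $Z=S$. The general form also lets the link between $D_i$ and $S_i$ depend on earlier units. For example, a physician may treat a fixed share of patients but revise the unrecorded criteria for choosing them.

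\subsection{The unconfounded twin}

Let $\nu_i$ be the law of $D_i$ given $\bX$. For iid units with a binary treatment, it is determined by the propensity score $\pi(X_i)$. The \emph{twin} $Q$ draws $(\bX,S_1,\dots,S_n)$ as $P$ does. It then draws each $D_i$ from $\nu_i$, independently of everything else given $\bX$. Three facts follow.
\begin{enumerate}
\item There is no unobserved confounding under $Q$.
\item The design $(\bX,\bD)$ has the same law under $P$ and $Q$. So do any weights computed from it.
\item Any estimand determined by $\bX$ and the law of $(\bX,S_1,\dots,S_n)$ is the same under $P$ and $Q$. Examples are the average treatment effect (ATE), conditional and quantile effects, and causal odds and hazard ratios.
\end{enumerate}
The usual guarantee for a procedure, derived under no unobserved confounding, is therefore a guarantee under $Q$ for the true estimand. It is all that we require of the procedure.

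\subsection{The sensitivity parameters}\label{sec:params}

Let $u_i(d,z)$ be the density, with respect to $\nu_i$, of $D_i$ given $Z_i=z$ and $H_i$. With all moments conditional on $H_i$, define
\begin{align}
C_{D,i}^2=\int\var\{u_i(d,Z_i)\}\,\nu_i(\mathrm{d}d),\qquad
R_{Y,i}^2=\sup_d\,\sup_g\frac{\var\{\E[g(Y_i(d))\mid Z_i]\}}{\var\{g(Y_i(d))\}}.\label{eq:params}
\end{align}
The inner supremum is over square-integrable $g$, with $0/0=0$. We assume that $u_i$ exists and that $C_{D,i}$ is finite. Both conditions are automatic for a binary treatment.

For iid units with a binary treatment, put $\pi(X,Z)=P(D=1\mid X,Z)$. Then
\[
C_D^2(X)=\frac{\var\{\pi(X,Z)\mid X\}}{\pi(X)\{1-\pi(X)\}},
\]
the share of the variance of $D$ that $Z$ explains at the given $X$. If instead $(D,Z)$ is normal given $X$, with partial $R^2$ equal to $R_D^2$, then $C_D^2=R_D^2/(1-R_D^2)$. In that case $R_YC_D$ has the form of the bias factor of C\&H.

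The parameter $R_Y$ is the maximal correlation between $Z$ and a potential outcome. Its square is the largest share of variance that $Z$ explains in any transformation of that outcome. It is the ordinary nonparametric $R^2$ when the outcome is binary, and the linear $R^2$ under joint normality \citep{gebelein1941}.

\begin{assumption}[Bounded Strength]\label{asm:strength}
There are functions $\delta_i(\bX)$ with $R_{Y,i}C_{D,i}\le\delta_i(\bX)$ almost surely, and
\[
\Delta:=\E\prod_{i=1}^n\{1+\delta_i^2(\bX)\}-1<\infty .
\]
\end{assumption}

If $\delta_i\equiv\delta$, then $\Delta=(1+\delta^2)^n-1$. For iid units the same formula holds with
\begin{align}
\delta^2=\E[R_Y^2(X)\,C_D^2(X)].\label{eq:delta}
\end{align}

\section{Sensitivity analysis tools}\label{sec:tools}

\subsection{Sensitivity of tests, intervals and estimates}

For $q\in[0,1]$, define
\[
B_\Delta(q)=\min\Bigl\{1,\ q+\sqrt{\Delta\,q(1-q)}\Bigr\}.
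\]

\begin{theorem}[Validity]\label{thm:main}
Under Assumptions~\ref{asm:latent} and~\ref{asm:strength}, every event $A$ and every $Q$-square-integrable statistic $T$ determined by $(\bX,\bD,\bY)$ satisfy
\begin{align}
P(A)\le B_\Delta(Q(A)),\qquad |\E_PT-\E_QT|\le\sqrt\Delta\,\sd_Q(T).\label{eq:main}
\end{align}
Consequently, if $p$ is a valid $p$-value under $Q$, then $B_\Delta(p)$ is a valid $p$-value under $P$. For $\alpha\in(0,1)$, a confidence set with coverage at least $1-\alpha_\Delta$ under $Q$ has coverage at least $1-\alpha$ under $P$, where
\[
\alpha_\Delta=\frac{2\alpha^2}{2\alpha+\Delta+\sqrt{\Delta^2+4\Delta\alpha(1-\alpha)}} .
\]
\end{theorem}

The analyst thus reruns the original procedure at a stricter level and changes nothing else. Its weights may be non-smooth, may come from repeated balance checks, and may use the outcomes, as long as it is valid without confounding.

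Asymptotic guarantees carry over as well. If $n\delta^2\to\mu^2$ and $\limsup Q(A_n)\le\alpha$, then $\limsup P(A_n)\le B_{\exp(\mu^2)-1}(\alpha)$. The twin can stay fixed while the confounding varies with $n$, so a pointwise central limit theorem is enough. For matching one may use the standard errors of \citet{ai2006}, under their conditions. The failure of the bootstrap \citep{ai2008} then plays no role.

\subsection{The adjustment cannot be improved}

A lower bound is convincing only if the test it uses is beyond suspicion. We call a possibly randomized test an \emph{exact randomization test of level $\alpha$} if, for every fixed outcome vector, it rejects with probability at most $\alpha$ when the treatments are drawn independently from the $\nu_i$. A \emph{null study} satisfies Assumption~\ref{asm:latent}, has no covariates, and has $Y_i(d)$ constant in $d$. Any rejection in a null study is an error.

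\begin{theorem}[Exactness]\label{thm:sharp}
Let $\alpha\in(0,1)$.
\begin{enumerate}
\item[(a)] Let $n\ge1$, $\delta>0$ and $\Delta=(1+\delta^2)^n-1$, and suppose that $B_\Delta(\alpha)<1$. There is a null study with a continuous treatment and $R_{Y,i}C_{D,i}=\delta$ for all $i$, in which an exact randomization test of level $\alpha$ rejects with probability $B_\Delta(\alpha)$.
\item[(b)] Let $r_Y\in(0,1]$ and $r_D>0$ depend on $n$, with $r_D\to0$ and $\sqrt n\,r_Yr_D\to\mu\in(0,\infty)$. Let $W_n$ be the supremum of the rejection probability over exact randomization tests of level $\alpha$, and over null studies with a binary treatment, $R_{Y,i}\le r_Y$ and $C_{D,i}\le r_D$. Then
\[
W_n\longrightarrow B_{\exp(\mu^2)-1}(\alpha).
\]
\item[(c)] If the supremum in (b) is restricted to iid units, its lower limit is at least $\min\{1,\alpha\exp(\mu^2)\}$.
\end{enumerate}
\end{theorem}

Part (b) allows either parameter to be the larger one, and only their product survives in the limit. Parts (a) and (b) use a confounder that depends on the history. Part (c) shows that this matters little for strong findings. The bounds in (b) and (c) reach one at the same strength, $\mu^2=\log(1/\alpha)$. Also, for a reported $p<\alpha$, no universal rule for iid units can tolerate more than $\mu^2=\log(\alpha/p)$. Ours tolerates
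\[
\mu^2=\log\Bigl\{1+\frac{(\alpha-p)^2}{p(1-p)}\Bigr\},
\]
and the ratio of these two values tends to one as $p\to0$.

\subsection{Diffuse confounding and the adjusted critical value}

The worst confounders above change the treatment probabilities of a few units by a large factor. An analyst may be willing to exclude this. For a sequence of studies with iid units, we call the confounding \emph{diffuse} if $|u(d,Z)-1|\le\varepsilon_n$ almost surely for all $d$, where $\varepsilon_n\to0$. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}[Diffuse confounding]\label{thm:diffuse}
Let $\alpha\in(0,1)$ and $\mu\in(0,\infty)$.
\begin{enumerate}
\item[(a)] Suppose that Assumption~\ref{asm:latent} holds, the units are iid, the confounding is diffuse, and $n\delta^2\to\mu^2$. If $\limsup Q(A_n)\le\alpha$, then
\[
\limsup P(A_n)\le\Phi\{\Phi^{-1}(\alpha)+\mu\}.
\]
\item[(b)] Fix any law of $(Z,Y)$ with maximal correlation $R_Y>0$, any treatment probability $\pi_0\in(0,1)$, and any $\mu'<\mu$. There are iid null studies with this law and this treatment probability, diffuse confounding and $\sqrt n\,R_YC_D=\mu$, together with tests whose rejection probability tends to $\alpha$ under $Q$ and to at least $\Phi\{\Phi^{-1}(\alpha)+\mu'\}$ under $P$.
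\end{enumerate}
\end{theorem}

Suppose that $(\hat\tau-\tau)/\widehat{\mathrm{se}}$ is asymptotically standard normal in the twin, and let $z_\alpha=\Phi^{-1}(1-\alpha)$. By part (a),
\begin{align}
\hat\tau-\bigl(z_\alpha+\sqrt n\,\delta\bigr)\,\widehat{\mathrm{se}}\label{eq:crit}
\end{align}
is an asymptotically valid lower confidence limit for $\tau$ under $P$. To first order, this is the adjustment that C\&H obtain for least squares with classical standard errors. It needs neither a linear estimator nor a particular kind of standard error.

Part (b) holds for every law of $(Z,Y)$. So no outcome parameter smaller than the maximal correlation makes Expression~\ref{eq:crit} valid for all procedures.

\subsection{Weighted estimators and benchmarking}

For estimators that are linear in the outcomes, an ordinary $R^2$ suffices for the bias. Following \citet{wh2025}, call weights \emph{honest} if they depend only on $(\bX,\bD)$. Weighted least squares with honest weights has the form $T=\sum_ia_i(\bX,\bD)Y_i$. Let $\sigma_d^2(X)=\var\{Y(d)\mid X\}\in(0,\infty)$, and define
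\[
\eta^2(X)=\sup_d\frac{\var\{\E[Y(d)\mid X,Z]\mid X\}}{\sigma_d^2(X)}\le R_Y^2(X).
\]

\begin{proposition}[All honest weights]\label{prop:weights}
Under Assumption~\ref{asm:latent} with iid units, there is a random variable $\beta_n$ such that, simultaneously for all $T=\sum_ia_i(\bX,\bD)Y_i$,
\[
\bigl|\E_P[T\mid\bX,\bD]-\E_Q[T\mid\bX,\bD]\bigr|\le\sqrt n\,\beta_n\,\sd_Q(T\mid\bX,\bD).
\]
Here $\beta_n^2$ is an average of $n$ iid terms whose mean is at most $\E[\eta^2(X)C_D^2(X)]$.
\end{proposition}

The left side is the part of the bias that is due to confounding. The weights enter its bound only through the standard error, and the confounding need not be weak.

None of $C_D$, $R_Y$ and $\eta$ involves the weights. To benchmark them against an observed covariate, one lets that covariate play the role of $Z$ in the original sample. The claim that the true confounder is no stronger remains an assumption. But it is one assumption for all weighting schemes, and no comparison of weighted with semi-weighted distributions is needed.

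\subsection{Sensitivity statistics: robustness values}

If $R_Y^2$ and $C_D^2$ both equal $r$, then $\delta=r$. The largest such $r$ at which a $p$-value $p<\alpha$ remains significant under Theorem~\ref{thm:main} is
\begin{align}
\mathrm{RV}_\alpha=\biggl[\Bigl\{1+\frac{(\alpha-p)^2}{p(1-p)}\Bigr\}^{1/n}-1\biggr]^{1/2}.\label{eq:rv}
\end{align}
The adjusted $p$-value reaches one at $r=(p^{-1/n}-1)^{1/2}$. Under diffuse confounding, a normal test statistic $z$ gives the larger value $\mathrm{RV}^{\mathrm{diff}}_\alpha=(z-z_\alpha)/\sqrt n$. Table~\ref{tab:cost} compares the two. Their ratio tends to $1/\sqrt2$ as $z\to\infty$ with $z^2/n\to0$.

\begin{table}[h]
\centering
\caption{Robustness values for large $n$, at one-sided level $\alpha=0.025$}\label{tab:cost}
\smallskip
\begin{tabular}{l|cccc}
\hline\hline
Test statistic $z$ & 3 & 4 & 5 & 8\\ \hline
$\sqrt n\,\mathrm{RV}_\alpha$ & 0.59 & 1.74 & 2.77 & 5.26\\
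$\sqrt n\,\mathrm{RV}^{\mathrm{diff}}_\alpha$ & 1.04 & 2.04 & 3.04 & 6.04\\ \hline
\end{tabular}
\end{table}

\paragraph{Very large samples.} When $n\delta^2$ is large, Theorem~\ref{thm:main} calls on the procedure at a tiny level, where a normal approximation cannot be trusted. Splitting the sample avoids this.

\begin{corollary}[Blocks]\label{cor:blocks}
Under Assumptions~\ref{asm:latent} and~\ref{asm:strength} with iid units, apply a test separately to $K$ disjoint blocks of $m$ units. Suppose that it rejects with probability at most $\alpha_0$ in the twin of a block. Then the number of rejections is stochastically at most binomial, with $K$ trials and success probability $B_{(1+\delta^2)^m-1}(\alpha_0)$.
\end{corollary}

The resulting binomial test is valid at every $n$ and $\delta$. Its power tends to one as $K\to\infty$ whenever the power in one block exceeds this success probability. For instance, suppose that the block statistic is $N(\rho\sqrt m,1)$ with $\rho$ small. Take $\alpha_0=0.025$ and choose $m$ to give power $0.3$. The test then withstands $\delta$ up to about $0.83\rho$, while $\mathrm{RV}^{\mathrm{diff}}_\alpha$ tends to $\rho$.

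\subsection{Extension to the effect on the treated}\label{sec:att}

The average effect on the treated (ATT) needs a different twin. For iid units with a binary treatment, draw $S$ from its law given $X$ and $D=1$, independently of $D$ given $X$. This twin is unconfounded and has the true design and the true ATT. Assume that $Z\mid X,D=0$ has a density $\tilde u$ with respect to $Z\mid X,D=1$. Let $\tilde R_Y(X)$ be the maximal correlation of $Z$ and $Y(0)$ given $X$ and $D=1$. Theorem~\ref{thm:main} then holds for this twin with
\begin{align}
\delta^2=\E\bigl[\{1-\pi(X)\}\,\tilde R_Y^2(X)\,\var\{\tilde u(Z)\mid X,D=1\}\bigr].\label{eq:att}
\end{align}

\section{Application: Exposure to violence in Darfur}\label{sec:app}

\citet{wh2025} estimate the effect of direct harm on attitudes toward peace among $n=807$ refugees, using data from \citet{hazlett2020}. Table~\ref{tab:app} reanalyzes two of their estimates from the published figures alone. We read each 95\% interval as a normal interval to obtain a one-sided $p$-value. Their unweighted benchmark based on gender has partial $R^2$ values of $0.121$ for the outcome and $0.010$ for the treatment. We postulate these values as bounds on $R_Y^2$ and $C_D^2$, which gives $\Delta\approx1.65$.

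\begin{table}[h]
\centering
\caption{One benchmark applied to two estimators, at one-sided level $\alpha=0.025$}\label{tab:app}
\smallskip
\begin{tabular}{lcc|cccc}
\hline\hline
Estimator & Estimate & 95\% CI & $p$ & $B_\Delta(p)$ & $\mathrm{RV}_\alpha$ & $\mathrm{RV}^{\mathrm{diff}}_\alpha$\\ \hline
Least squares & 0.096 & (0.047, 0.146) & 0.00007 & 0.011 & 0.053 & 0.065\\
Propensity weighted & 0.089 & (0.036, 0.138) & 0.00031 & 0.023 & 0.037 & 0.051\\ \hline
\end{tabular}
\end{table}

Both findings survive the worst-case adjustment, the second only narrowly. The calculation is an illustration. It uses rounded inputs, takes the reported intervals to be valid in the twin, and treats linear benchmarks as bounds on our nonparametric parameters.

\section{Discussion}\label{sec:discussion}

Confounding of strength $\delta$ can raise the error probability of a valid procedure from $\alpha$ to $B_\Delta(\alpha)$, and no further. For diffuse confounding of independent units, the corresponding limit is a shift of $\sqrt n\,\delta$ standard errors. Since these bounds hold for every procedure, a sensitivity analysis can accompany a new estimator as soon as its ordinary inference is available.

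\subsection{Comparison to other methods}

The closest work is that of C\&H, \citet{wh2025} and \citet{cher2022}. We take from them the product of two partial $R^2$ values, robustness values and benchmarking. Proposition~\ref{prop:weights} is the covariance bound of \citet{cher2022}, in a different normalization, applied unit by unit. Related product bounds appear in \citet{assaad2021} and in \citet{thams2026}. The latter also take suprema over transformations, and they make one residual correlation test robust. \citet{jung2026} bound divergences between observational and interventional laws using the propensity score. These papers bound particular parameters or adjust particular procedures. To our knowledge, none gives the worst case over all procedures.

Some other methods also work from published output. The bounding factor of \citet{ding2016} applies to risk ratios and related contrasts. The bias function approach \citep{robins2000,zhang2026} is very general, but it asks the analyst to specify the bias itself. \citet{berrett2020} bound the size of conditional randomization and permutation tests by a total variation distance from the assumed assignment law. In local misspecification theory, the bias of an asymptotically linear estimator is bounded by its standard error times the radius of a neighborhood \citep{ags2020,ak2021}. Theorem~\ref{thm:diffuse} identifies that radius for confounding and covers arbitrary events. Its proof is Le Cam's classical argument.

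Theorem~\ref{thm:main} rests on two known facts. The $\chi^2$ divergence contracts by the squared maximal correlation \citep[Theorem~3.2 of the arXiv version]{raginsky2016}, and R\'enyi divergences add under adaptive composition \citep{mironov2017}. The question behind Theorem~\ref{thm:sharp} parallels optimal composition in differential privacy \citep{kov2015}. The martingale in its proof is a discrete, multiplicative relative of the parabolic Az\'ema martingale \citep{emery1989}.

\subsection{Limitations and future directions}

First, our bounds are exact over all procedures. An analysis tailored to one estimator can be tighter. In particular, Expression~\ref{eq:delta} uses a maximal correlation and averages a product over $X$. It can exceed the product of the pooled $R^2$ values that suffices for a single linear functional.

Second, the lower bounds for binary treatments in Theorem~\ref{thm:sharp} use a rare treatment. For iid units with fixed overlap and non-diffuse confounding, we know only that the limiting worst case lies between the bounds of Theorems~\ref{thm:diffuse} and~\ref{thm:main}. Its exact value is open.

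Third, we address confounding alone. A procedure that is invalid in the twin, for instance through a misspecified model, is not repaired. Synthetic control methods are covered only to the extent that their inference is valid in a twin of this kind.

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:main}, Corollary~\ref{cor:blocks} and Expression~\ref{eq:att}}\label{app:main}

\paragraph{One unit.} Fix $i$, condition on $H_i$, and drop the index. Let $F_d$ be the law of $Y(d)$. By Assumption~\ref{asm:latent}, $F_d$ and $\nu$ depend on $H_i$ only through $\bX$. In the twin, $(D,Y)$ has conditional law $\nu(\mathrm dd)F_d(\mathrm dy)$. Under $P$ we have $D\indep S\mid Z$, so for bounded measurable $\varphi$,
\[
\E\,\varphi(D,Y)=\int\E[u(d,Z)\,\varphi(d,Y(d))]\,\nu(\mathrm dd)
=\iint\varphi(d,y)L(d,y)\,F_d(\mathrm dy)\,\nu(\mathrm dd),
\]
where
\begin{align}
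L(d,y)=\E[u(d,Z)\mid Y(d)=y].\label{eq:L}
\end{align}
Thus $L$ is the conditional likelihood ratio of $P$ to $Q$ for this unit.

For $\nu$-almost every $d$, the variable $u(d,Z)$ has mean one and finite variance. Put $\psi=L(d,Y(d))-1$, a mean-zero function of $Y(d)$. By Cauchy--Schwarz and the definition of $R_Y$,
\[
\E\psi^2=\cov\{\psi,u(d,Z)\}=\cov\{\E[\psi\mid Z],u(d,Z)\}\le R_Y\,(\E\psi^2)^{1/2}\sd\{u(d,Z)\}.
\]
Hence $\E\psi^2\le R_Y^2\var\{u(d,Z)\}$. Integrate over $d$ and write $L_i=L(D_i,Y_i)$. This gives
\begin{align}
\E_Q[L_i\mid H_i]=1,\qquad \E_Q[(L_i-1)^2\mid H_i]\le R_{Y,i}^2C_{D,i}^2\le\delta_i^2(\bX).\label{eq:one}
\end{align}

\paragraph{The whole sample.} The covariates have the same law under $P$ and $Q$. So $M_k=\prod_{i\le k}L_i$ is the likelihood ratio for $\bX$ and the first $k$ units. Expression~\ref{eq:one} holds for $P$-almost every history, and hence $Q$-almost surely on $\{M_{i-1}>0\}$. We set $L_i=1$ elsewhere. Conditioning successively gives
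\[
\E_Q[M_n^2\mid\bX]\le\prod_i\{1+\delta_i^2(\bX)\}.
\]
Since $\E_QM_n=1$, it follows that $\var_Q(M_n)\le\Delta$. Therefore
\[
|\E_PT-\E_QT|=|\cov_Q(T,M_n)|\le\sqrt\Delta\,\sd_Q(T).
\]
Taking $T$ to be the indicator of $A$ gives the other inequality in Expression~\ref{eq:main}.

\paragraph{Levels.} The case $\Delta=0$ is trivial. For $\Delta>0$, the function $q+\sqrt{\Delta q(1-q)}$ is strictly concave. It is zero at $q=0$, and it is one at $q=1/(1+\Delta)$ and at $q=1$. So $B_\Delta$ increases strictly on $[0,1/(1+\Delta)]$ and equals one thereafter. The solution of $B_\Delta(q)=\alpha$ is the smaller root of $(\alpha-q)^2=\Delta q(1-q)$, which is $\alpha_\Delta$. Any event with $Q(A)\le\alpha_\Delta$ thus has $P(A)\le\alpha$. Apply this to the event of non-coverage, and to $\{B_\Delta(p)\le\alpha\}=\{p\le\alpha_\Delta\}$.

\paragraph{Blocks.} Corollary~\ref{cor:blocks} follows by applying the theorem to each block, since the blocks are independent.

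\paragraph{The ATT.} For the twin of Section~\ref{sec:att}, the likelihood ratio of a treated unit is one. The law of $Y(0)$ given $(X,Z)$ is the same in both arms. So the likelihood ratio of a control is $\E[\tilde u(Z)\mid Y(0)=y,X,D=1]$. Run the one-unit argument under the law given $X$ and $D=1$. It bounds $\E_Q[(L-1)^2\mid X]$ by the integrand in Expression~\ref{eq:att}. The remaining steps are unchanged. \hfill$\square$

\subsection{A likelihood ratio with two values}

The Cauchy--Schwarz step above is an equality when $M_n$ takes just two values and $A$ is the event that it takes the larger. The next lemma arranges this while giving every factor the same conditional variance.

\begin{lemma}\label{lem:chain}
Let $\Delta>0$, $0<q<1/(1+\Delta)$ and $m\ge1$. Put
\[
a=1-\sqrt{\frac{\Delta q}{1-q}}>0,\qquad b=1+\sqrt{\frac{\Delta(1-q)}{q}},\qquad\kappa=(1+\Delta)^{1/m}.
\]
For $k=1,\dots,m$ there are probability densities on $[0,1]$ of the form
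\[
\lambda_k(v)=h_k\mathbf 1\{v\le t_k\}+\ell_k\mathbf 1\{v>t_k\},\qquad 0<\ell_k<1<h_k\le b/a,
\]
with $(\ell_k,h_k,t_k)$ a function of earlier inputs $V_1,\dots,V_{k-1}$, such that
\[
\int_0^1(\lambda_k-1)^2=(h_k-1)(1-\ell_k)=\kappa-1
\quad\text{and}\quad\prod_{k=1}^m\lambda_k(V_k)\in\{a,b\}.
\]
The event $E$ that this product equals $b$ has probability $q$ if the $V_k$ are iid uniform. It has probability $qb=B_\Delta(q)$ if each $V_k$ has conditional density $\lambda_k$.
\end{lemma}

\begin{proof}
For $k=0,\dots,m$, define
\[
g_k(x)=x^2-\kappa^{k-m}\{(a+b)x-ab\}.
\]
The roots of $g_m$ are $a$ and $b$. Since $a+b-ab=1+(b-1)(1-a)=1+\Delta$, we have $g_0(1)=0$. Also
\[
g_k(x)=\kappa\,g_{k-1}(x)-(\kappa-1)x^2 .
\]
So if $x>0$ is a root of $g_{k-1}$, then $g_k(x)=-(\kappa-1)x^2<0$, while $g_k(0)>0$. Hence $g_k$ has two roots, with $0<a_k<x<b_k$. By induction, the intervals $[a_k,b_k]$ for $k\ge1$ contain $1$ and increase to $[a,b]$.

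Suppose that the product of the first $k-1$ factors is a root $x$ of $g_{k-1}$. For $k=1$ this holds with $x=1$. Set
\[
\ell_k=a_k/x,\qquad h_k=b_k/x,\qquad t_k=\frac{1-\ell_k}{h_k-\ell_k}.
\]
Then $\lambda_k$ integrates to one, $h_k\le b/a$, and the new product is a root of $g_k$. Moreover,
\[
\int_0^1(\lambda_k-1)^2=(h_k-1)(1-\ell_k)=-g_k(x)/x^2=\kappa-1 .
\]
The final product is a root of $g_m$. Under uniform inputs it has mean one, so $E$ has probability $(1-a)/(b-a)=q$. Under the densities $\lambda_k$, the product is the likelihood ratio, and it equals $b$ on $E$. This gives probability $qb=q+\sqrt{\Delta q(1-q)}$.
\end{proof}

The second lemma produces one such factor among treated units, with a prescribed outcome parameter.

\begin{lemma}\label{lem:unit}
Let $0\le\ell<1<h$, $t=(1-\ell)/(h-\ell)$, $r\in(0,1]$ and $0<\pi_0\le r^2/h$. Let $Y$ be uniform on $[0,1]$. There are binary $Z$ and $D$ with $D\indep Y\mid Z$ and $P(D=1)=\pi_0$, such that $Y$ given $D=1$ has density $h\mathbf 1\{y\le t\}+\ell\mathbf 1\{y>t\}$, and
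\[
R_Y=r,\qquad C_D^2=\frac{\pi_0\,(h-1)(1-\ell)}{(1-\pi_0)\,r^2}.
\]
\end{lemma}

\begin{proof}
Put $s=r^2/(1-t+r^2t)$, so that $r^2\le s\le1$ and $s(1-t)/(1-st)=r^2$. Let $Z$ be $\mathbf 1\{Y\le t\}$ times an independent Bernoulli$(s)$ variable. Since $Z$ is binary,
\[
R_Y^2=\frac{\var\{\E[Z\mid Y]\}}{\var(Z)}=\frac{s^2t(1-t)}{st(1-st)}=r^2 .
\]
Given $(Y,Z)$, assign treatment with probability $\pi(Z)=\pi_0\{\ell+(h-\ell)Z/s\}$. This is at most $\pi_0h/s\le1$. The conditional mean $\E[\pi(Z)\mid Y]$ is $\pi_0h$ for $Y\le t$ and $\pi_0\ell$ otherwise. This gives the stated treatment probability and density. Finally,
\[
\var\{\pi(Z)\}=\pi_0^2(h-\ell)^2\,\frac{t(1-st)}{s}=\frac{\pi_0^2(h-\ell)^2t(1-t)}{r^2}=\frac{\pi_0^2(h-1)(1-\ell)}{r^2}.
\]
Divide by $\pi_0(1-\pi_0)$ to obtain $C_D^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

In every construction, the $Y_i$ are iid uniform on $[0,1]$ and do not depend on the treatment. Each $Y_i$ is drawn independently of $H_i$. So $\bY$ has the same law under $P$ and $Q$.

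\paragraph{Part (a).} Since $B_\Delta(\alpha)<1$, we have $\alpha<1/(1+\Delta)$. Apply Lemma~\ref{lem:chain} with $m=n$ and $q=\alpha$, so that $\kappa-1=\delta^2$. Let $Z_i=Y_i$, and let $D_i=Y_i+V_i$ modulo one. Here $V_i$ has density $\lambda_i$ given $(H_i,Y_i)$. The earlier $V_j$ are functions of $H_i$, so this is well defined.

Given $H_i$, the treatment is uniform and $u_i(d,z)=\lambda_i(d-z\bmod1)$. Hence Assumption~\ref{asm:latent} holds, $R_{Y,i}=1$ and $C_{D,i}=\delta$.

Reject when the differences $D_i-Y_i$, taken modulo one, fall in $E$. If the treatments are iid uniform, these differences are iid uniform for every fixed outcome vector. So this is an exact randomization test of level $\alpha$. Under $P$ it rejects with probability $B_\Delta(\alpha)$.

\paragraph{Part (b).} The upper bound follows from Theorem~\ref{thm:main}, since $(1+r_Y^2r_D^2)^n\to\exp(\mu^2)$.

For the lower bound, fix $0<\mu'<\mu$ and put $\Delta=\exp(\mu'^2)-1$. Fix $0<q<\min\{\alpha,1/(1+\Delta)\}$ and $\gamma\in(\mu'^2/\mu^2,1)$. Set
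\[
\pi_0=r_Y^2r_D,\qquad m=\lfloor\gamma n\pi_0\rfloor .
\]
Then $\pi_0\to0$ and $n\pi_0=nr_Y^2r_D^2/r_D\to\infty$. Apply Lemma~\ref{lem:chain} with these $\Delta$, $q$ and $m$. The numbers $a$ and $b$ do not depend on $n$.

\emph{The study.} Let $V_k$ be the outcome of the $k$th treated unit. While exactly $k-1<m$ units have been treated, generate each new unit by Lemma~\ref{lem:unit} with $(\ell,h,r)=(\ell_k,h_k,r_Y)$. This is possible for large $n$, because $\pi_0h_k/r_Y^2\le r_Db/a\to0$. After $m$ units have been treated, let $Z_i$ be constant and treat with probability $\pi_0$, independently of the outcome.

Each $D_i$ is Bernoulli$(\pi_0)$ given $H_i$, so Assumption~\ref{asm:latent} holds. Also $R_{Y,i}\le r_Y$. Since $\kappa-1\sim\mu'^2/m$,
\[
C_{D,i}^2\le\frac{\pi_0(\kappa-1)}{(1-\pi_0)r_Y^2}\sim\frac{\mu'^2}{\gamma nr_Y^2}\sim\frac{\mu'^2}{\gamma\mu^2}\,r_D^2 .
\]
The last expression is below $r_D^2$ by a fixed factor. So the study is admissible for large $n$.

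\emph{The event.} Continue the sequence of units beyond $n$, so that $V_1,\dots,V_m$ are always defined. They are iid uniform under $Q$, and they have conditional densities $\lambda_k$ under $P$. Let $A$ be the event that at least $m$ of the first $n$ units are treated and $E$ occurs. The number treated is binomial$(n,\pi_0)$, so it is at least $m$ with probability tending to one. Hence
\[
Q(A)\le q,\qquad P(A)\ge B_\Delta(q)-o(1).
\]

\emph{The test.} Let $G(\bY)$ be the probability of $A$ when the outcomes are fixed at $\bY$ and the treatments are iid Bernoulli$(\pi_0)$. Reject when $A$ occurs and $G(\bY)\le\alpha$. By construction, this is an exact randomization test of level $\alpha$. It remains to show that the second condition rarely fails.

For a fixed assignment $\mathbf d$, let $f_{\mathbf d}(\bY)$ be the indicator of $A$. Write its Hoeffding decomposition in the independent variables $Y_i$ as $\sum_Jf_{\mathbf d,J}$, over subsets $J\subseteq\{1,\dots,n\}$. The indicator depends only on treated outcomes, so $f_{\mathbf d,J}=0$ unless every unit of $J$ is treated. Let $\E_{\bD}$ average over iid Bernoulli$(\pi_0)$ assignments. The components of $G$ are $\E_{\bD}f_{\bD,J}$. By Cauchy--Schwarz,
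\[
(\E_{\bD}f_{\bD,J})^2\le\pi_0^{|J|}\,\E_{\bD}f_{\bD,J}^2 .
\]
Average over $\bY$ and sum over nonempty $J$. By orthogonality,
\[
\var(G)\le\pi_0\,\E_{\bD}\var_{\bY}(f_{\bD})\le\pi_0 .
\]
The mean of $G$ is $Q(A)\le q$. Chebyshev's inequality gives $P(G>\alpha)\le\pi_0/(\alpha-q)^2\to0$.

Therefore $\liminf W_n\ge B_\Delta(q)$. Let $q$ increase to $\min\{\alpha,1/(1+\Delta)\}$, so that $B_\Delta(q)\to B_\Delta(\alpha)$. Then let $\mu'$ increase to $\mu$.

\paragraph{Part (c).} Keep $\pi_0=r_Y^2r_D$. Generate iid units by Lemma~\ref{lem:unit} with
\[
r=r_Y,\qquad\ell=0,\qquad h=1+r_D(1-\pi_0).
\]
This is possible for large $n$, and it gives $R_Y=r_Y$, $C_D=r_D$ and $t=1/h$.

Under $P$, no unit with $Y_i>t$ is treated. Let $N$ be the number of such units. The randomization probability that none of them is treated is $(1-\pi_0)^N$. When none is treated, reject with probability $\min\{1,\alpha(1-\pi_0)^{-N}\}$, and otherwise accept. This is an exact randomization test of level $\alpha$.

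The variable $\pi_0N$ has mean $n\pi_0(1-t)=nr_Y^2r_D^2(1-\pi_0)/h\to\mu^2$. Its variance is at most $\pi_0$ times its mean, and so tends to zero. Hence $(1-\pi_0)^{-N}\to\exp(\mu^2)$ in probability. The rejection probability under $P$ therefore tends to $\min\{1,\alpha\exp(\mu^2)\}$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:diffuse}}

\paragraph{Part (a).} Under $Q$, the variables $\xi_i=L_i-1$ are iid with mean zero. Expression~\ref{eq:L} gives $|\xi_i|\le\varepsilon_n$, and Expression~\ref{eq:one} gives $n\E_Q\xi_1^2\le n\delta^2$. Pass to a subsequence along which $P(A_n)$ tends to its upper limit and $n\E_Q\xi_1^2\to s^2$, with $0\le s\le\mu$. Then
\[
\E_QM_n^2=(1+\E_Q\xi_1^2)^n\to\exp(s^2).
\]
If $s=0$, this implies $P(A_n)-Q(A_n)\to0$, and the claim follows.

Suppose that $s>0$. By Lindeberg's theorem, $\sum_i\xi_i$ converges in law to $N(0,s^2)$. Also $\sum_i\xi_i^2\to s^2$ in probability, since its variance is at most $\varepsilon_n^2\,n\E_Q\xi_1^2$. Thus
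\[
\log M_n=\sum_i\xi_i-\Bigl\{\frac12+O(\varepsilon_n)\Bigr\}\sum_i\xi_i^2
\]
converges in law to $N(-s^2/2,s^2)$. The $M_n$ are bounded in $L^2(Q)$, and hence uniformly integrable. With $c=\exp(sz_\alpha-s^2/2)$, it follows that
\[
\E_Q(M_n-c)_+\to\Phi(s-z_\alpha)-c\alpha .
\]
Now $P(A_n)\le c\,Q(A_n)+\E_Q(M_n-c)_+$. The upper limit of $P(A_n)$ is therefore at most $\Phi(s-z_\alpha)\le\Phi(\mu-z_\alpha)$.

\paragraph{Part (b).} We may assume that $\mu'>0$. Maximal correlation is symmetric in its two arguments, and bounded functions are dense in $L^2$. So there is a bounded $f(Z)$, with mean zero and variance one, such that $g(Y)=\E[f(Z)\mid Y]$ has standard deviation $\rho\ge R_Y\mu'/\mu$. Put $r_D=\mu/(R_Y\sqrt n)$. For large $n$, assign treatment with probability
\[
\pi(Z)=\pi_0+r_D\sqrt{\pi_0(1-\pi_0)}\,f(Z).
\]
This mechanism is diffuse and has $C_D=r_D$. Reject when
\[
T_n=\frac{\sum_i(D_i-\pi_0)g(Y_i)}{\rho\sqrt{n\pi_0(1-\pi_0)}}>z_\alpha .
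\]
The summands are iid and bounded. Their variance tends to $\rho^2\pi_0(1-\pi_0)$ under both laws. Their mean is zero under $Q$ and $r_D\rho^2\sqrt{\pi_0(1-\pi_0)}$ under $P$. So $T_n$ is asymptotically $N(0,1)$ under $Q$ and $N(\mu\rho/R_Y,1)$ under $P$. Since $\mu\rho/R_Y\ge\mu'$, the claim follows. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:weights}}

Let $b(x,d)=\E_P[Y\mid X=x,D=d]-\E[Y(d)\mid X=x]$. By Expression~\ref{eq:L},
\[
b(X,d)=\cov\{u(d,Z),Y(d)\mid X\}=\cov\{u(d,Z),\E[Y(d)\mid X,Z]\mid X\}.
\]
Hence $b^2(X,d)/\sigma_d^2(X)\le\eta^2(X)\var\{u(d,Z)\mid X\}$. Integrating over $d$ and $X$ shows that each term of
\[
\beta_n^2=\frac1n\sum_{i=1}^n\frac{b^2(X_i,D_i)}{\sigma_{D_i}^2(X_i)}
\]
has mean at most $\E[\eta^2(X)C_D^2(X)]$. Given the design, the difference between the two expectations of $T$ is $\sum_ia_ib(X_i,D_i)$. The conditional variance of $T$ under $Q$ is $\sum_ia_i^2\sigma_{D_i}^2(X_i)$. The Cauchy--Schwarz inequality completes the proof. \hfill$\square$

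\end{document}
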